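\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\real}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Short Existence Proof for Rotating Stars\\ with Variable Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jang, Strauss and Wu proved that a Lane-Emden star with equation of state
$p=Ke^s\rho^\gamma$ can be deformed, at fixed mass, into a steady star with a
prescribed small angular velocity depending on both $r$ and $z$, and a prescribed
small entropy on the equatorial plane. We give a short proof of their theorem,
including regularity and local uniqueness. Our only unknown is the gravitational
potential. The entropy then loses no more regularity than Poisson's equation gives
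back, and the problem becomes an ordinary contraction in one H\"older space.
Logarithmic polar coordinates remove the degeneracy of the entropy equation at the
center of the star.
\end{abstract}

\section{Introduction}

\subsection{Rotating Stars}

A steadily rotating gaseous star is held in balance by pressure, self-gravity and
centrifugal force. If the entropy is constant, the angular velocity can depend only
on the distance $r$ to the axis, and the balance integrates to a scalar equation.
That equation has been solved by minimizing the energy \cite{AB} and by perturbing a
spherical star \cite{Heilig,JM,Lichtenstein,SW}. If the angular velocity also depends
on the height $z$, the entropy becomes an unknown, governed by a transport equation.
Stars of this kind were constructed by Jang, Strauss and Wu \cite{JSW}.

Their proof couples the transport equation to an elliptic equation whose leading
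coefficient contains the entropy. The resulting map loses a derivative when
differences are estimated, so its iterates are bounded in one norm and shown to
contract in another. The proof also needs a long analysis of the characteristic
curves near the center of the star, where they shrink to a point.

Our aim is to avoid both complications. First, we transport the entropy along the
curves orthogonal to a trial effective gravity. The density follows by a quadrature,
and the entropy enters Poisson's equation \emph{undifferentiated}. Second, in
logarithmic polar coordinates the transport equation has uniformly regular
coefficients, and all the estimates can be read off from one formula. We need no
div-curl system, no Schauder theory for variable coefficients, and no second norm for
the iteration.

\subsection{Euler-Poisson Model}

In units where the gravitational constant is $1$, the density $\rho$, velocity
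$\mathbf v$, pressure $p$ and entropy $s$ satisfy
\begin{equation}\label{EP}
\begin{gathered}
\rho_t+\nabla\cdot(\rho\mathbf v)=0,\qquad s_t+\mathbf v\cdot\nabla s=0,
\qquad p=Ke^s\rho^\gamma,\\
(\rho\mathbf v)_t+\nabla\cdot(\rho\mathbf v\otimes\mathbf v)+\nabla p
=\rho\nabla N\rho,\qquad N\rho(x)=\int\frac{\rho(y)}{|x-y|}\,dy,
\end{gathered}
\end{equation}
in the region $\{\rho>0\}$. Here $K>0$, $x=(x_1,x_2,z)$ and $r^2=x_1^2+x_2^2$.
Throughout the paper,
\[
\tfrac65<\gamma<2,\qquad \gamma\ne\tfrac43,\qquad
0<\beta<\beta_0:=\min\left(\tfrac{2-\gamma}{\gamma-1},1\right).
\]
Let $\rho^0$ be the Lane-Emden star with zero entropy, radius $R^0$ and mass $M$
(see Section \ref{sec: LE}). Fix any $R>R^0$ and let $B=B_R=\{|x|<R\}$. We call a
function \emph{symmetric} if it is axisymmetric and even in $z$.

\begin{theorem}[Jang, Strauss, Wu]\label{thm: 1}
Let $s_0\in C^{1,\beta}(\overline B\cap\{z=0\})$ and
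$\omega\in C^{2,\beta}(\overline B)$ be symmetric. For all sufficiently small
$\kappa,\mu\ge0$ there are symmetric $\rho,s\in C^{1,\beta}(\overline B)$ with the
following properties.
\begin{itemize}
\item Together with $\mathbf v=\sqrt\kappa\,\omega\,(-x_2,x_1,0)$, they form a steady
solution of \eqref{EP}.
\item $s=\mu s_0$ on $\{z=0\}$.
\item $\rho\ge0$ has compact support in $B$, and $\int_B\rho\,dx=M$.
\item $(\rho,s)\to(\rho^0,0)$ in $C^{1,\beta}$ as $(\kappa,\mu)\to0$. The map
$(\kappa,\mu)\mapsto(\rho,s)$ is Lipschitz into $C^{0,\beta}$ and continuous into
$C^{1,\beta'}$ for every $\beta'<\beta$.
\end{itemize}
\end{theorem}

The statement in \cite{JSW} names no topology for the continuous dependence. The
restriction $\beta'<\beta$ cannot be removed, as we show in Remark \ref{rem: sharp}.

\subsection{Related Literature}

Other work on steady stars with variable entropy includes \cite{DLYY,Wu,Yuan}. It
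is explained in \cite[Section 1.3]{JSW} why those results do not give Theorem
\ref{thm: 1}, and we know of no proof of it other than the one in \cite{JSW}. From
that paper we take the variables $S$ and $V$, the cutoff of the data, and the idea of
measuring the entropy in H\"older norms weighted at the origin. We use none of its
results.

The order in which we solve the equations comes from numerical astrophysics.
Alternating between the potential and the density is the self-consistent field
method of Ostriker and Mark \cite{OM}. The closest precedent is due to Roxburgh
\cite{Roxburgh}, who computed stars with an arbitrary rotation law by an iteration
based on characteristics, with the density prescribed along one ray. Our
observation is that such an ordering makes the loss of a derivative harmless.

Logarithmic polar coordinates are a standard device at conical points
\cite{Kondratev}. Normalizing the potential at the origin follows \cite{JM}. The
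linear analysis in Lemma \ref{lem: invertible} is also known, and we include its
proof. The argument for the nonradial modes is that of Lichtenstein and Heilig, as
presented in \cite[Theorem 2]{JM}. The scaling argument for the radial mode is the one
in \cite{JSW}; see also \cite{SW}.

\section{Reformulation}

Spaces of scalar functions on $\overline B$ will consist of symmetric functions. We
write $\|\cdot\|_{k,\beta}$ for the $C^{k,\beta}$ norm. Constants $C$ depend only on
the fixed data, and not on $\kappa$, $\mu$ or the small numbers denoted by
$\delta,\delta_0,\delta_1,\epsilon_0$. The only elliptic estimate we use is the
classical one for the Newtonian potential \cite[Lemmas 4.1, 4.2, 4.4]{GT}: if
$\varphi\in C^{0,\beta}(\overline B)$ vanishes on $\partial B$ and is extended by
zero, then, with or without symmetry,
\begin{equation}\label{Newton}
\Delta N\varphi=-4\pi\varphi,\qquad \|N\varphi\|_{2,\beta}\le C\|\varphi\|_{0,\beta}.
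\end{equation}

\subsection{Reduction to a Vector Equation}

Put
\[
q=\frac1{\gamma-1},\qquad h(V)=\Big(\frac{\gamma-1}{K\gamma}\,V_+\Big)^q,\qquad
F=\omega^2\,(x_1,x_2,0).
\]
We seek $\rho=h(V)/S$ and $s=\gamma\log S$, with $S>0$. Then $p=Kh(V)^\gamma$, so
$\nabla p=\rho S\nabla V$. For the velocity in Theorem \ref{thm: 1}, the equations
for mass and entropy hold by axisymmetry, and
$\nabla\cdot(\rho\mathbf v\otimes\mathbf v)=-\kappa\rho F$. Thus \eqref{EP} follows
from
\begin{equation}\label{vector}
S\nabla V=\nabla N\rho+\kappa F\quad\text{in }\overline B,\qquad \rho=h(V)/S.
\end{equation}
We impose the side conditions
\begin{equation}\label{side}
S=e^{\mu s_0/\gamma}\ \text{ on }\{z=0\},\qquad S=1\ \text{ on }\partial B,\qquad
\int_B\rho\,dx=M.
\end{equation}

\subsection{Non-rotating Solution}\label{sec: LE}

Since $1<q<5$, there is a radial function $V^0\in C^2(\real^3)$, positive for
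$|x|<R^0$ and negative for $|x|>R^0$, such that $V^0=Nh(V^0)+\alpha^0$ for a constant
$\alpha^0$. It is the Lane-Emden function \cite[Chapter IV]{Chandra}, rescaled and
continued harmonically outside the star. By definition, $\rho^0=h(V^0)$. Gauss's law
gives a constant $c_0>0$ with
\begin{equation}\label{psi}
\psi(\tau):=-(V^0)'(\tau)=\tau^{-2}\int_{B_\tau}\rho^0\,dx\ge c_0\tau,
\qquad 0<\tau\le R.
\end{equation}
Let $W=h'(V^0)\ge0$. As $h'$ is locally H\"older continuous with exponent $\beta_0$,
so is $W$. Differentiation gives $\nabla V^0=N(W\nabla V^0)$, and hence $V^0\in C^3$.

\begin{lemma}\label{lem: h}
Let $V$ and $\tilde V$ lie within distance $d\le1$ of $V^0$ in
$C^{2,\beta}(\overline B)$. Then $h(V)-h(\tilde V)=\overline W\,(V-\tilde V)$, where
\[
\|h'(V)-W\|_{0,\beta}+\|\overline W-W\|_{0,\beta}\le Cd^{\beta_0-\beta}.
\]
\end{lemma}

\begin{proof}
The function $h'(V)-W$ is bounded by $Cd^{\beta_0}$. Its increment between $x$ and
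$y$ is at most $C\min(d,|x-y|)^{\beta_0}\le Cd^{\beta_0-\beta}|x-y|^\beta$. Now take
$\overline W=\int_0^1h'(\tau V+(1-\tau)\tilde V)\,d\tau$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm: 2}
Let $R^0<R_*<R_1<R$, and let $s_0\in C^{1,\beta}(\overline B\cap\{z=0\})$ and
$\omega^2\in C^{2,\beta}(\overline B)$ be symmetric and vanish for $|x|\ge R_*$. There
are $\delta_0,\epsilon_0>0$ such that, for $|\kappa|+|\mu|\le\epsilon_0$, the problem
\eqref{vector}, \eqref{side} has exactly one solution with
$0<S\in C^{1,\beta}(\overline B)$ and $\|V-V^0\|_{2,\beta}\le\delta_0$. It satisfies
\begin{equation}\label{size}
\|V-V^0\|_{2,\beta}+\|S-1\|_{1,\beta}\le C(|\kappa|+|\mu|).
\end{equation}
Moreover, $V_+$ is supported in $B_{(R^0+R)/2}$, $S=1$ for $|x|\ge R_1$, and the map
$(\kappa,\mu)\mapsto(V,S)$ is Lipschitz into $C^{1,\beta}\times C^{0,\beta}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: 1}]
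Choose a radial $\chi\in C_c^\infty(B)$ equal to $1$ on $B_{(R^0+R)/2}$. Apply Theorem
\ref{thm: 2} to $\chi s_0$ and $\chi\omega$, and set
\[
\rho=h(V)/S,\qquad s=\gamma\log S+\mu(1-\chi)s_0(r).
\]
Since $\chi=1$ on the support of $\rho$, the first three properties hold. Convergence
in $C^{1,\beta}$ follows from \eqref{size}, Lemma \ref{lem: h} and
$\nabla h(V)=h'(V)\nabla V$. The same lemma transfers the Lipschitz dependence to
$(\rho,s)$ in $C^{0,\beta}$. The family is bounded in $C^{1,\beta}$, which embeds
compactly in $C^{1,\beta'}$, so it is continuous in $C^{1,\beta'}$.
\end{proof}

\begin{remark}
Theorem \ref{thm: 2} also contains the existence and uniqueness result
\cite[Theorem 2]{JSW}. There the condition $S=1$ on $\partial B$ is built into the
definition of $S$. Equation \eqref{vector} is replaced by its curl and divergence,
together with the condition that $V-N\rho$ equal a constant $\alpha$ on $\partial B$.
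To see that the two formulations agree, let $H$ be the difference of the two sides of
\eqref{vector}. On $\partial B$ we have $H=\nabla(V-N\rho)$. So $H=0$ implies the
boundary condition, and $|\alpha-\alpha^0|\le C(|\kappa|+|\mu|)$ by \eqref{size}.
Conversely, the div-curl system makes $H$ the gradient of a harmonic function that is
constant on $\partial B$, so $H=0$.
\end{remark}

\subsection{Iteration Scheme}\label{sec: scheme}

Let $D=\overline B\cap\{x_2=0\}$ be the meridian disc, with coordinates $(r,z)$,
where $r=x_1$ now takes both signs. For vectors in this plane write
$\xi\wedge\eta=\xi^r\eta^z-\xi^z\eta^r$. An axisymmetric field $g$ with no azimuthal
component is curl-free in $B$ exactly when $\nabla\wedge g=0$ on $D$.

Let $u\in C^{2,\beta}(\overline B)$ be small. We regard $V^0+u$ as a trial
gravitational potential, up to a constant. The corresponding effective gravity is
\begin{equation}\label{def g}
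g=\nabla(V^0+u)+\kappa F.
\end{equation}
To write $g=S\nabla V$ with $S=e^\sigma$, we need $e^{-\sigma}g$ to be curl-free. We
therefore solve the linear problem
\begin{equation}\label{def sigma}
\nabla\sigma\wedge g=\kappa\,\nabla\wedge F,\qquad
\sigma|_{z=0}=\mu s_0/\gamma,\qquad \sigma|_{\partial D}=0,
\end{equation}
and then define $V$ and $\rho$ by
\begin{equation}\label{def V}
\nabla V=e^{-\sigma}g,\qquad V(0)=V^0(0)+u(0),\qquad \rho=e^{-\sigma}h(V).
\end{equation}
The pair $(V,e^\sigma)$ solves \eqref{vector}, \eqref{side} if and only if
$\nabla u=\nabla N(\rho-\rho^0)$ and $\int_B(\rho-\rho^0)\,dx=0$. Comparing gradients
and values at the origin, we see that these two conditions amount to
\begin{equation}\label{fixed}
u-u(0)=Q(\rho-\rho^0),\qquad\text{where }\
Q\varphi=N\varphi-(N\varphi)(0)+\int_B\varphi\,dx.
\end{equation}
As in \cite{JSW}, the entropy will be bounded in $C^{1,\beta}$, while its differences
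will be controlled only in $C^{0,\beta}$. By \eqref{Newton}, that is exactly what
$Q$ needs in order to return to $C^{2,\beta}$.

\subsection{Outline of Paper}

Section \ref{sec: entropy} solves \eqref{def sigma}. Section \ref{sec: map} estimates
$V$ and inverts the linear part of \eqref{fixed}. Section \ref{sec: contraction}
proves Theorem \ref{thm: 2} by the contraction principle.

\section{Entropy Estimates}\label{sec: entropy}

In this section we work on $D$. A function is called even (odd) if it is even (odd)
in each of $r$ and $z$. Even functions $\sigma$ on $D$ correspond to symmetric
functions on $\overline B$, with equivalent $C^{k,\beta}$ norms for $k=0,1$. Indeed,
the horizontal gradient in $B$ is $\sigma_r\mathbf e_r$, where
$|\sigma_r|\le r^\beta\|\sigma\|_{1,\beta}$ and
$|\mathbf e_r(x)-\mathbf e_r(y)|\le2(|x-y|/r(x))^\beta$.

\begin{theorem}\label{thm: transport}
There are $\delta_1,C>0$ with the following property. Let $g:D\to\real^2$ commute with
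the reflections in both axes, and let $\|g-\nabla V^0\|_{1,\beta}\le\delta_1$.

(i) Let $f\in C^{1,\beta}(D)$ be odd and $\sigma_0\in C^{1,\beta}([-R,R])$ be even,
both vanishing for $|x|\ge R_*$. Then the problem
\[
\nabla\sigma\wedge g=f,\qquad \sigma|_{z=0}=\sigma_0,\qquad \sigma|_{\partial D}=0
\]
has exactly one $C^1$ solution. It is even, lies in $C^{1,\beta}(D)$, and vanishes
for $|x|\ge R_1$.

(ii) Every even $\sigma\in C^{1,\beta}(D)$ that vanishes for $|x|\ge R_1$ satisfies
\[
\|\sigma\|_{k,\beta}\le C\big(\|\nabla\sigma\wedge g\|_{k,\beta}
+\|\sigma|_{z=0}\|_{k,\beta}\big),\qquad k=0,1.
\]
\end{theorem}

\subsection{Logarithmic Coordinates}

Write $x=e^t(\cos\theta,\sin\theta)$, and use the same letter for a function of $x$
and of $(t,\theta)$. Let
\[
\Sigma=(-\infty,\log R]\times[-2\pi,2\pi],\qquad A=\{x\in D:|x|\ge R/2\}.
\]
The change of variables is smooth and nonsingular over $A$, and it turns dilations of
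$x$ into translations of $t$. Covering $\Sigma$ by the translates of a rectangle, we
obtain for each fixed $\nu\ge0$ the equivalence of norms
\begin{equation}\label{scaling}
\|e^{-\nu t}\varphi\|_{C^{k,\beta}(\Sigma)}\simeq
\sup_{0<\lambda\le1}\lambda^{-\nu}\|\varphi(\lambda\,\cdot)\|_{C^{k,\beta}(A)}.
\end{equation}
We abbreviate $\|\varphi\|_{(k)}=\|e^{-(k+\beta)t}\varphi\|_{C^{k,\beta}(\Sigma)}$.

\begin{lemma}\label{lem: weight}
Let $k\in\{0,1\}$. A function $\varphi$ on $D\setminus\{0\}$ has
$\|\varphi\|_{(k)}<\infty$ if and only if it extends to an element of
$C^{k,\beta}(D)$ with $\nabla^j\varphi(0)=0$ for $0\le j\le k$. In that case
$\|\varphi\|_{(k)}\simeq\|\varphi\|_{k,\beta}$.
\end{lemma}

\begin{proof}
Let $m$ be the right side of \eqref{scaling} with $\nu=k+\beta$. If $\varphi$ has
such an extension, Taylor's theorem gives $m\le C\|\varphi\|_{k,\beta}$. Conversely,
let $m<\infty$. Then $|\nabla^j\varphi(x)|\le Cm|x|^{k+\beta-j}$ for $j\le k$, so
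$\varphi$ has a $C^k$ extension with the stated values at $0$. For $|y|\le|x|$ we
have
\[
|\nabla^k\varphi(x)-\nabla^k\varphi(y)|\le Cm|x-y|^\beta.
\]
If $|y|\ge|x|/2$, this holds because both points lie in $\lambda A$ with
$\lambda=|x|/R$. Otherwise it follows from the pointwise bound and $|x|\le2|x-y|$.
\end{proof}

\subsection{Solution along the Characteristics}

\begin{proof}[Proof of Theorem \ref{thm: transport}]
\emph{Step 1: the coefficients.} We have
$|x|^2\,\nabla\sigma\wedge g=(x\wedge g)\sigma_t-(x\cdot g)\sigma_\theta$. Hence, away
from the origin, $\nabla\sigma\wedge g=f$ reads
\begin{equation}\label{polar}
\sigma_\theta+a\sigma_t=bf,\qquad
a=-\frac{x\wedge g}{x\cdot g},\qquad b=-\frac{|x|^2}{x\cdot g}.
\end{equation}
By symmetry $g(0)=0$, so $|g-\nabla V^0|\le C\delta_1|x|$. For small $\delta_1$,
\eqref{psi} now gives $-x\cdot g\ge c_0|x|^2/2$ and $|a|\le C\delta_1$. The functions
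$a(\lambda x)$ and $b(\lambda x)$ are given by the same formulas with $g(x)$ replaced
by $g(\lambda x)/\lambda$. For $0<\lambda\le1$ these fields are uniformly bounded in
$C^{1,\beta}(A)$ and obey the same lower bound. So \eqref{scaling} with $\nu=0$ bounds
$a$ and $b$ in $C^{1,\beta}(\Sigma)$.

Fix a smooth cutoff $\zeta(t)$ that equals $1$ for $t\le\log R_1$ and $0$ near
$t=\log R$. Put $\hat a=\zeta a$ and consider
\begin{equation}\label{cut}
\sigma_\theta+\hat a\sigma_t=bf\quad(t\le\log R,\ \theta\in\real),\qquad
\sigma|_{\theta=0}=\sigma_0(e^t).
\end{equation}
For functions that vanish when $|x|\ge R_1$, the equations in \eqref{polar} and
\eqref{cut} coincide.

\medskip
\noindent\emph{Step 2: the characteristics.} Let $T(\eta)=T(\eta;t,\theta)$ solve
$T_\eta=\hat a(T,\eta)$ with $T(\theta)=t$. It exists for all $\eta$ and stays in
$(-\infty,\log R]$. For $|\eta|,|\theta|\le2\pi$,
\[
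|T-t|\le C\delta_1,\qquad T_t=\exp\int_\theta^\eta\hat a_t(T(\eta'),\eta')\,d\eta',
\qquad T_\theta=-\hat a(t,\theta)\,T_t.
\]
These formulas and the ODE show first that $T$ is Lipschitz in all three variables,
and then that $T-t$ is bounded in $C^{1,\beta}$. Define $\Phi_\tau:\Sigma\to\Sigma$
for $0\le\tau\le1$ by $\Phi_\tau(t,\theta)=(T(\tau\theta;t,\theta),\tau\theta)$. Since
$e^{-\nu t}(\varphi\circ\Phi_\tau)=e^{\nu(T-t)}\,(e^{-\nu t}\varphi)\circ\Phi_\tau$,
the chain rule gives
\begin{equation}\label{compose}
\|\varphi\circ\Phi_\tau\|_{(k)}\le C\|\varphi\|_{(k)},\qquad k=0,1.
\end{equation}

\medskip
\noindent\emph{Step 3: the estimate.} Regard $\sigma_0$ as the function $\sigma_0(r)$
on $D$. Integration along the characteristics shows that a $C^1$ solution of
\eqref{cut} satisfies
\begin{equation}\label{formula}
\sigma=\sigma_0\circ\Phi_0+\theta\int_0^1(bf)\circ\Phi_\tau\,d\tau.
\end{equation}
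Suppose that $f$ is odd, $\sigma_0$ is even, and both are in $C^{k,\beta}$. By parity,
$f$ and $\sigma_0-\sigma_0(0)$ vanish at the origin, and so do their gradients if
$k=1$. Lemma \ref{lem: weight}, \eqref{compose} and \eqref{formula} therefore give
\begin{equation}\label{weighted}
\|\sigma-\sigma_0(0)\|_{(k)}\le C\big(\|f\|_{k,\beta}+\|\sigma_0\|_{k,\beta}\big).
\end{equation}
Taking $f=\nabla\sigma\wedge g$ and $\sigma_0=\sigma|_{z=0}$, and using Lemma
\ref{lem: weight} again, we obtain (ii).

\medskip
\noindent\emph{Step 4: existence and uniqueness.} For the data in (i), formula
\eqref{formula}, read for all $\theta\in\real$, defines a $C^1$ solution of
\eqref{cut}. Both $\hat a$ and $bf$ change sign under $\theta\mapsto-\theta$ and under
$\theta\mapsto\pi-\theta$. So each reflection of $\sigma$ solves the same differential
equation. It agrees with $\sigma$ on the line $\theta=0$ or $\theta=\pi/2$,
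respectively, and every characteristic crosses that line. Hence $\sigma$ is invariant
under both reflections. In particular it has period $\pi$ in $\theta$ and defines an
even function on $D\setminus\{0\}$.

By \eqref{weighted} and Lemma \ref{lem: weight}, $\sigma\in C^{1,\beta}(D)$. For small
$\delta_1$ we have $|T-t|\le\log(R_1/R_*)$ in Step 2, so \eqref{formula} gives
$\sigma=0$ for $|x|\ge R_1$. Thus $\sigma$ solves \eqref{polar}. Finally, the
difference of two solutions is constant along the curves $dt/d\theta=a$. Each of these
reaches $\theta=0$ or $t=\log R$, where the difference is zero.
\end{proof}

\section{Construction of the Iteration Map}\label{sec: map}

From now on the data are as in Theorem \ref{thm: 2}. For small $\delta>0$ we consider
triples $(u,\kappa,\mu)$ with
\begin{equation}\label{ball}
\|u\|_{2,\beta}\le\delta,\qquad |\kappa|+|\mu|\le\delta.
\end{equation}
The function $\nabla\wedge F=-r\,\partial_z(\omega^2)$ is odd and belongs to
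$C^{1,\beta}(D)$. So Theorem \ref{thm: transport}(i) solves \eqref{def sigma}, and
\eqref{def V} defines symmetric functions $V$ and $\rho$. Write
\[
V=V^0+u+w.
\]
A tilde will mark the quantities that belong to a second triple satisfying
\eqref{ball}.

\begin{lemma}\label{lem: estimates}
For small $\delta$,
\begin{align}
\|\sigma\|_{1,\beta}+\|w\|_{2,\beta}&\le C(|\kappa|+|\mu|),\label{bound}\\
\|\sigma-\tilde\sigma\|_{0,\beta}+\|w-\tilde w\|_{1,\beta}
&\le C\big(\delta\|u-\tilde u\|_{2,\beta}+|\kappa-\tilde\kappa|+|\mu-\tilde\mu|\big).
\label{difference}
\end{align}
\end{lemma}

\begin{proof}
Theorem \ref{thm: transport}(ii) with $k=1$ gives the bound on $\sigma$. With $k=0$
it gives the bound on $\sigma-\tilde\sigma$, because
\[
\nabla(\sigma-\tilde\sigma)\wedge g
=(\kappa-\tilde\kappa)\nabla\wedge F-\nabla\tilde\sigma\wedge(g-\tilde g)
\]
and $\|\nabla\tilde\sigma\|_{0,\beta}\le C\delta$. The remaining bounds follow from
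$w(0)=\tilde w(0)=0$ and
\begin{gather*}
\nabla w=(e^{-\sigma}-1)g+\kappa F,\\
\nabla(w-\tilde w)=(e^{-\sigma}-e^{-\tilde\sigma})g
+(e^{-\tilde\sigma}-1)(g-\tilde g)+(\kappa-\tilde\kappa)F.\qedhere
\end{gather*}
\end{proof}

In particular $\|V-V^0\|_{2,\beta}\le C\delta$. So for small $\delta$, both $V_+$ and
$\rho$ are supported in $B_{(R^0+R)/2}$. We turn to the linear part of \eqref{fixed}.

\begin{lemma}\label{lem: invertible}
The operator $\Lambda u=u-u(0)-Q(Wu)$ is an isomorphism of
$C^{2,\beta}(\overline B)$.
\end{lemma}

\begin{proof}
By \eqref{Newton} and the compact embedding $C^{2,\beta}\subset C^{0,\beta}$, the
operator $I-\Lambda$ is compact. It thus suffices to prove injectivity. If
$\Lambda u=0$, then
\[
u=N(Wu)+\text{const},\qquad \int_BWu\,dx=0.
\]
Let $u_l(\tau)=\frac{2l+1}{4\pi}\int_{\mathbb S^2}u(\tau\xi)P_l(\xi_3)\,d\xi$ be the
Legendre coefficients of $u$. The expansion of $|x-y|^{-1}$ in Legendre polynomials
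gives $u_l=A_lu_l$ for $l\ge1$, where
\[
A_l\varphi(\tau)=\frac{4\pi}{2l+1}\int_0^{R^0}
\frac{\min(\tau,\eta)^l}{\max(\tau,\eta)^{l+1}}\,W(\eta)\varphi(\eta)\,\eta^2\,d\eta.
\]
In the same way, $\partial_zV^0=N(W\partial_zV^0)$ gives $\psi=A_1\psi$. Let $l\ge2$.
Since $u_l$ is Lipschitz and $u_l(0)=0$, the number $m=\sup_{(0,R]}|u_l|/\psi$ is
finite by \eqref{psi}. Comparing the kernels of $A_l$ and $A_1$, we get
\begin{equation}\label{compare}
|u_l|\le mA_l\psi\le\frac{3m}{2l+1}A_1\psi\le\frac35\,m\psi.
\end{equation}
Hence $m=0$. Also $u_1=0$, because $u$ is even in $z$. So $u$ is radial.

A radial $C^2$ solution of $\Delta u+4\pi Wu=0$ is determined by $u(0)$, since it
solves the Volterra equation
$u(\tau)=u(0)-4\pi\int_0^\tau\eta(1-\eta/\tau)Wu\,d\eta$. From
$\Delta V^0=-4\pi\rho^0$ and $WV^0=q\rho^0$ one checks that
$Z=x\cdot\nabla V^0+\frac2{q-1}V^0$ is such a solution. As $Z(0)\ne0$, the function $u$
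is a multiple of $Z$. But
\[
\int_BWZ\,dx=\int_B\Big(x\cdot\nabla\rho^0+\frac{2q}{q-1}\rho^0\Big)dx
=\frac{3-q}{q-1}\,M\ne0,
\]
because $\gamma\ne\frac43$. Therefore $u=0$.
\end{proof}

Equation \eqref{fixed} is now equivalent to
\[
u=\F(u,\kappa,\mu):=\Lambda^{-1}Q(\rho-\rho^0-Wu).
\]
Note that $\F(0,0,0)=0$.

\section{Contraction and Uniqueness}\label{sec: contraction}

\begin{proof}[Proof of Theorem \ref{thm: 2}]
\emph{Existence.} For two triples satisfying \eqref{ball}, Lemma \ref{lem: h} gives
\begin{align*}
\rho-\tilde\rho-W(u-\tilde u)
&=(e^{-\sigma}-e^{-\tilde\sigma})h(V)+e^{-\tilde\sigma}\,\overline W(w-\tilde w)\\
&\quad+(e^{-\tilde\sigma}\,\overline W-W)(u-\tilde u).
\end{align*}
The first two terms on the right are controlled in $C^{0,\beta}$ by
\eqref{difference}. In the third,
$\|e^{-\tilde\sigma}\overline W-W\|_{0,\beta}\le C\delta^{\beta_0-\beta}$ by
\eqref{bound} and Lemma \ref{lem: h}. By \eqref{Newton} and Lemma
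\ref{lem: invertible}, there is thus a constant $C_*$, independent of $\delta$, with
\[
\|\F(u,\kappa,\mu)-\F(\tilde u,\tilde\kappa,\tilde\mu)\|_{2,\beta}
\le C_*\big(\delta^{\beta_0-\beta}\|u-\tilde u\|_{2,\beta}
+|\kappa-\tilde\kappa|+|\mu-\tilde\mu|\big).
\]
Fix $\delta$ so small that $C_*\delta^{\beta_0-\beta}\le\frac12$, and let
$\epsilon_0\le\min(\delta,\delta/(2C_*))$. For $|\kappa|+|\mu|\le\epsilon_0$,
comparison with the triple $(0,0,0)$ shows that $\F(\cdot,\kappa,\mu)$ maps the ball
$\|u\|_{2,\beta}\le\delta$ into itself. It is a contraction, so it has a unique fixed
point there. The fixed points satisfy
\[
\|u-\tilde u\|_{2,\beta}\le2C_*(|\kappa-\tilde\kappa|+|\mu-\tilde\mu|),
\]
and $u=0$ when $\kappa=\mu=0$. By Section \ref{sec: scheme}, $V$ and $S=e^\sigma$
solve \eqref{vector}, \eqref{side}. Lemma \ref{lem: estimates} gives \eqref{size} and
the Lipschitz dependence. The support of $V_+$ was located in Section \ref{sec: map},
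and that of $\sigma$ in Theorem \ref{thm: transport}(i).

\medskip
\noindent\emph{Uniqueness.} Let $(V,S)$ be any solution with $0<S\in C^{1,\beta}$ and
$\|V-V^0\|_{2,\beta}\le\delta_0$, where $\delta_0$ is small. The curl of
\eqref{vector} is $\nabla S\wedge\nabla V=\kappa\nabla\wedge F$. Theorem
\ref{thm: transport}, applied to $S-1$ with the field $\nabla V$, gives
$\|S-1\|_{1,\beta}\le C\epsilon_0$. Define $u$ by
\[
V^0+u=N\rho-(N\rho)(0)+V(0).
\]
By \eqref{vector}, the field \eqref{def g} is $g=S\nabla V$. Hence
$\|u\|_{2,\beta}\le C(\delta_0+\epsilon_0)$, which is at most $\delta$ if $\delta_0$
and $\epsilon_0$ are small. Now $\sigma=\log S$ solves \eqref{def sigma}, and $V$ and
$\rho$ satisfy \eqref{def V}. So they are the functions that the scheme assigns to
$u$, and \eqref{fixed} holds. Therefore $u$ is the fixed point, and $(V,S)$ is the
solution already found. Finally, we decrease $\epsilon_0$ so that \eqref{size}
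implies $\|V-V^0\|_{2,\beta}\le\delta_0$.
\end{proof}

The proofs of Theorems \ref{thm: 1} and \ref{thm: 2} are complete. We close with the
example that explains the exponent $\beta'$.

\begin{remark}\label{rem: sharp}
The family in Theorem \ref{thm: 1} need not be continuous in the $C^{1,\beta}$ norm
at $(\kappa,\mu)\ne0$. Take $\omega=1$ and $s_0=|r^2-r_1^2|^{1+\beta}$ with
$0<r_1<R^0$, and let $\kappa,\mu$ be small. Where $\chi=1$ we have
$\nabla S\wedge\nabla V=0$. So on $B_{R^0}$ and on the support of $\rho$ we have
$s=\mu s_0(\ell)$, where $\ell(x)$ is the equatorial radius of the level surface of
$V$ through $x$. In a fixed shell around $|x|=r_1$, the function $\ell$ is $C^2$ and
is $C^1$-close to $|x|$. In this shell, $s$ is $C^2$ off the surface
$\Gamma=\{\ell=r_1\}$. On every neighborhood of a point of $\Gamma$, however, the
$\beta$-H\"older seminorm of $\nabla s$ is at least $c\mu$, with $c>0$ fixed. Hence
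$\|s-\tilde s\|_{1,\beta}\ge c\mu$ whenever $\Gamma\ne\tilde\Gamma$.

Norm continuity for all small $\kappa,\mu>0$ would therefore make $\Gamma$
independent of the parameters, and so equal to the sphere $|x|=r_1$. Letting
$\mu\to0$, we would find that $V$ is constant on this sphere for $\mu=0$ as well. But
for $\mu=0$ we have $\rho=h(V)$. By \eqref{vector}, \eqref{size} and Lemma
\ref{lem: h}, the function $\phi=V-V^0$ then satisfies
\[
\phi=N(W\phi)+\tfrac12\kappa r^2+\text{const}+o(\kappa)
\quad\text{in }C^1(\overline{B_{R^0}}).
\]
Its second Legendre coefficient solves
$\phi_2=A_2\phi_2-\frac13\kappa\tau^2+o(\kappa)$ in the norm
$\sup_{(0,R^0]}|\cdot|/\psi$. The operator $A_2$ preserves positivity and, as in
\eqref{compare}, has norm at most $\frac35$. The Neumann series gives
$\phi_2(r_1)\le-\frac13\kappa r_1^2+o(\kappa)<0$, a contradiction.
\end{remark}

\end{document}
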